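\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,paralist,fullpage}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\GG}{\mathrm{GG}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\begin{document}
\title{Testing the Gabriel Drawability of a Graph is \ER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{Gabriel graph} of a finite point set in the plane, defined by Gabriel and Sokal in 1969, joins two points when the closed disk having them as a diameter contains no third point. The \textsc{Gabriel Drawability} problem asks whether a given abstract graph arises in this way.

We prove that the problem is complete for the existential theory of the reals, which answers a question in the compendium of Schaefer, Cardinal, and Miltzow. The result also holds if the points are required to be in general position. Furthermore, we construct $n$-vertex Gabriel graphs of maximum degree $6$ whose Gabriel drawings require area $2^{2^{\Omega(n)}}$. The previous lower bound, due to Liotta, Tamassia, Tollis, and Vocca, was singly exponential.

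\keywords{Gabriel graphs \and proximity drawings \and existential theory of the reals \and area requirements}
\end{abstract}

\section{Introduction}

In a proximity drawing, the edges of a graph are determined by the positions of its vertices. Deciding which graphs have such drawings is a long-standing topic in Graph Drawing (see~\cite{liotta}), and one of its oldest models is due to Gabriel and Sokal~\cite{gs}. Their graphs are used in geographic analysis and clustering~\cite{ms}, in geometric modeling~\cite{gj}, and in wireless networks~\cite{lww}. Formally, a \emph{Gabriel drawing} of a graph $G$ places the vertices at distinct points of the plane so that $u$ and $v$ are adjacent if and only if the closed disk with diameter $uv$ contains no other vertex. The \textsc{Gabriel Drawability} problem asks whether $G$ has such a drawing.

Matula and Sokal~\cite{ms} gave necessary conditions, including planarity. Bose, Lenhart, and Liotta~\cite{bll} solved the problem for trees, and Lenhart and Liotta~\cite{ll} showed that all biconnected outerplanar graphs have Gabriel drawings. Liotta, Tamassia, Tollis, and Vocca~\cite{lttv} proved that exponential area may be needed. The general problem belongs to \ER, the class of problems that reduce in polynomial time to the existential theory of the reals. The compendium of Schaefer, Cardinal, and Miltzow records it as NP-hard, crediting Eades and Whitesides~\cite{ew}, and lists its \ER-completeness as open~\cite[CG-Open22]{scm}. The corresponding question for penny graphs was recently settled by Lubiw and Schaefer~\cite{ls}, by means of linkages with rigid bars.

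Rigid bars are not available here, since a Gabriel drawing in general position remains valid under every small perturbation. We replace exact rigidity with rigidity up to a doubly-exponentially small error.

First, we exhibit a $10$-vertex graph that squares a small angle. By chaining copies of it, we obtain a $2^{2^{\Omega(n)}}$ lower bound on the area of Gabriel drawings (Section~\ref{sec:area}). Second, we use these chains to simulate segments that cross at right angles, and we prove that \textsc{Gabriel Drawability} is \ER-complete, with or without a general position requirement (Section~\ref{sec:hard}). In particular, the problem is not in NP unless $\mathrm{NP}=\ER$. Our geometric tools are in Section~\ref{sec:prel}, and some open questions are in Section~\ref{sec:concl}.

The last part of the reduction builds on known ideas. Schaefer~\cite{rac} encoded arithmetic by right-angle crossings. Lubiw and Schaefer~\cite{ls} represented variables as widths of horizontal and vertical channels. Kunz et al.~\cite{kunz} used filler points to control the edges of a Gabriel graph. Relaxing equations by a doubly-exponentially small tolerance is also a standard device~\cite{ss}.

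\section{Preliminaries}\label{sec:prel}

All constants hidden in asymptotic notation are absolute. We identify a vertex with the point representing it, and $\angle uwz$ always lies in $[0,\pi]$.

\paragraph{Gabriel drawings.}
For distinct points $u,w,v$, let $f(u,w,v)=(u-w)\cdot(v-w)$. We say that $w$ \emph{blocks} the pair $uv$ if $f(u,w,v)\le 0$, that is, if $\angle uwv\ge\pi/2$. It blocks $uv$ \emph{strictly} if $f(u,w,v)<0$. The edges of the Gabriel graph $\GG(P)$ of a finite set $P$ are the pairs that no point of $P$ blocks. The set $P$, and the drawing it defines, are \emph{strict} if every blocked pair is strictly blocked by some point. Small perturbations of a strict set preserve its Gabriel graph.

The \emph{energy} of a path is the sum of the squared lengths of its edges, and $\En(u,z)$ is the minimum energy of a path from $u$ to $z$. Every Gabriel drawing has the following standard properties.

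\begin{enumerate}[(G1)]
\item The drawing is planar and is contained in every Delaunay triangulation of its vertices~\cite{ms}. An edge of such a triangulation belongs to the drawing if and only if the angles opposite to it, in its one or two triangles, are acute.
\item The interior of a $3$-cycle or of a chordless $4$-cycle is a face. Indeed, a vertex inside it would see one of its sides under an angle of at least $\pi/2$.
\item If $wu$ and $wz$ are edges and $\varphi=\angle uwz<\pi/2$, then the triangle $uwz$ is acute. Hence its other two angles exceed $\pi/2-\varphi$, and we have $|wu|\ge|wz|\cos\varphi$ and $|uz|\le|wu|\tan\varphi$.
\item For all vertices $u,z$, we have $\En(u,z)\le|uz|^2$ (see~\cite{lww}). This follows by induction on $|uz|$, as a vertex $w$ that blocks $uz$ satisfies $|uw|^2+|wz|^2\le|uz|^2$.
\end{enumerate}

\paragraph{Angles in a Gabriel drawing.}
Property (G4) gives lower bounds on distances. The next two lemmas turn them into bounds on angles.

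\begin{lemma}\label{le:angle}
Let $wu$ and $wz$ be edges such that $|uz|^2\ge(1-\eta^2)|wu|^2+(1-\zeta^2)|wz|^2$, where $\eta,\zeta\ge0$. Then $\cos\angle uwz\le(\eta+\zeta)/\sqrt2$.
\end{lemma}
\begin{proof}
Let $\varphi=\angle uwz$ and assume $\cos\varphi>0$. By the law of cosines and (G3),
\[2\cos\varphi\le\eta^2\frac{|wu|}{|wz|}+\zeta^2\frac{|wz|}{|wu|}\le\frac{\eta^2+\zeta^2}{\cos\varphi}.\]
The statement follows.\qed
\end{proof}

\begin{lemma}\label{le:pin}
Let $0<\theta\le1/20$, and let the edges $wy$ and $wy'$ bound a sector of angle at most $\pi+\theta$. Let $Z$ be a set of neighbors of $w$ inside this sector, and let $z_0\in Z$ be closest to $w$. Suppose that, for all $u\in\{y,y'\}$ and $z\in Z$,
\[\angle uwz\ge\pi/2-\theta\qquad\text{or}\qquad|uz|^2\ge(1-\theta^2)|wu|^2+|wz_0|^2.\]
Then every edge $wz$ with $z\in Z$ splits the sector into two sectors of angle $\pi/2\pm O(\theta)$.
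\end{lemma}
\begin{proof}
By Lemma~\ref{le:angle}, the two sectors defined by $wz_0$ have angle at least $\pi/2-\theta$, and hence at most $\pi/2+2\theta$. Let $wz$ lie between $wz_0$ and $wu$, where $u\in\{y,y'\}$, and let $\beta=\angle z_0wz$. Then $\varphi=\angle uwz\le\pi/2+2\theta-\beta$. If $\varphi\ge\pi/2-\theta$, then $\beta\le3\theta$. Otherwise, let $\zeta=\sin(\min\{\beta,\pi/2\})$. By (G3), we have $|wz_0|^2\ge(1-\zeta^2)|wz|^2$, so Lemma~\ref{le:angle} gives
$\zeta-2\theta\le\cos\varphi\le(\theta+\zeta)/\sqrt2$.
Thus $\zeta\le10\theta$ and $\beta=O(\theta)$.\qed
\end{proof}

A \emph{corner} is a sector between two edges that are consecutive around a vertex. In general position, each bounded face of a Gabriel drawing contains exactly one acute Delaunay triangle, a fact familiar from flow complexes~\cite{gj}. We need a variant that holds for all point sets.

\begin{lemma}\label{le:face}
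Each face of a Gabriel drawing has at most three corners of angle less than $\pi/2$.
\end{lemma}
\begin{proof}
We may assume that the vertices are not all collinear. Fix a Delaunay triangulation, and call its edges that are not in the drawing \emph{missing}. By (G1), we can assign each missing edge to an incident triangle in which the opposite angle is not acute. No triangle receives two edges. A face containing $T$ triangles contains at least $T-1$ missing edges, as it is connected. So at most one of its triangles receives no edge.

An acute corner at a vertex $w$ is divided into some number $j$ of triangles by $j-1$ missing edges. These triangles have acute angles at $w$, so they can only receive one of these $j-1$ edges. Hence every acute corner of the face contains one of the three angles of the triangle that receives no edge.\qed
\end{proof}

\paragraph{Constructing strict drawings.}
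We obtain small strict drawings from triangulations and combine them by substitution.

\begin{observation}\label{ob:tri}
Let $T$ be a triangulation of a point set $P$ with no right angle, in which the two angles opposite to each internal edge sum to less than $\pi$. Then $P$ is strict, and $\GG(P)$ consists of the edges of $T$ whose opposite angles are acute.
\end{observation}

Indeed, $T$ is the unique Delaunay triangulation of $P$, and a pair that is not strictly blocked belongs to some Delaunay triangulation.

A point of a finite set $C$ is \emph{extreme in direction $d$} if it is the unique maximizer of the inner product with $d$ over $C$. The directions in which a point is extreme form an open set.

\begin{lemma}\label{le:sub}
Let $P$ be strict. For each $p\in P$, let $C_p$ be a nonempty strict set that has an extreme point in direction $q-p$, for every neighbor $q$ of $p$. For all sufficiently small $\lambda>0$, the set $\bigcup_{p}(p+\lambda C_p)$ is strict. Its Gabriel graph consists of the graphs $\GG(C_p)$ and, for each edge $pq$ of $\GG(P)$, of one edge between the two corresponding extreme points.
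\end{lemma}
\begin{proof}
Let $\lambda$ be small. A pair within one cluster can only be blocked from that cluster. If $pq$ is not an edge, then every pair joining the clusters of $p$ and $q$ is strictly blocked. If $pq$ is an edge, then such a pair can only be blocked from these two clusters. For $y,y^*\in C_p$ and $y'\in C_q$, we have
\[f(p+\lambda y,\;p+\lambda y^*,\;q+\lambda y')=\lambda\,(y-y^*)\cdot(q-p)+O(\lambda^2).\]
If $y$ is extreme in direction $q-p$, this is positive for all $y^*\ne y$. Otherwise, it is negative when $y^*$ is the extreme point. The same holds with $p$ and $q$ exchanged.\qed
\end{proof}

We say that $C_p$ is \emph{substituted} for $p$. For the points that we do not mention, $C_p$ consists of the origin alone. If $p\in P$ and $y\in C_p$ are both extreme in a given direction, then so is $p+\lambda y$ for small $\lambda$.

\section{Doubly-Exponential Area}\label{sec:area}

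This section proves the following theorem. The graphs constructed for it are the main ingredient of the reduction.

\begin{theorem}\label{th:area}
For infinitely many $n$, there is an $n$-vertex graph of maximum degree $6$ that has a Gabriel drawing with integer coordinates, and whose Gabriel drawings all have two edges with length ratio $2^{2^{\Omega(n)}}$. If the vertices are at distance at least $1$ from each other, then their convex hull has area $2^{2^{\Omega(n)}}$.
\end{theorem}

A \emph{stage} consists of a $5$-cycle $(c,v,r,s,x)$, a vertex $a$ adjacent to $c,v,r,x$, two leaves adjacent to $v$, and two leaves adjacent to $r$. Its \emph{input} is $c$ and its \emph{output} is $x$. By (G2), in any Gabriel drawing the triangles $cva$, $var$, $cax$ and the quadrilateral $raxs$ are faces. We write
\[\alpha=\angle vca,\qquad\alpha'=\angle acx,\qquad\sigma=\angle avr,\]
and we denote by $\tau$ the interior angle of the quadrilateral at $r$. The \emph{opening} of the stage is $\omega=\alpha+\alpha'$.

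A \emph{needle} is a sequence of stages in which the output of each stage is identified with the input of the next one. The last output is the \emph{tip}. Whenever a needle is part of a larger graph, it is an induced subgraph and only its tip has neighbors outside it. Thus, a simple path between two vertices of a stage stays in that stage.

\begin{lemma}\label{le:needle-exists}
Every needle has a strict drawing in which the tip is extreme in some direction.
\end{lemma}
\begin{proof}
We first draw a single stage with an arbitrarily small opening. For a small $\alpha$, place three isosceles triangles $cav$, $var$, $ras$ consecutively around $a$. Their apexes are $c$, $v$, $r$, and their apex angles are $\alpha$, $\sigma=\alpha/4$, $\tau=\alpha/16$. The remaining angle at $a$ is $\angle cas=\pi/2+(\alpha+\sigma+\tau)/2$, so the foot $x_0$ of the perpendicular from $a$ to the line $cs$ lies between $c$ and $s$.

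Choose a point of the open segment $x_0s$ close to $x_0$, and obtain $x$ by moving it very slightly out of the triangle $cas$. Then $cax$ is acute and $\pi/2<\angle axs<\pi-\tau$. The pentagon $cvrsx$ is strictly convex. By Observation~\ref{ob:tri}, applied to the five triangles around $a$, we have a strict drawing of the stage without its leaves. Its opening tends to $0$ with $\alpha$.

The angles of the pentagon at $v$ and $r$ are $\pi/2-\alpha/2+\sigma$ and $\pi/2-\sigma/2+\tau$, and both are acute. So there are two vectors that form obtuse angles with each other and with all edges at $v$. We add the leaves of $v$ by substituting for $v$ the set formed by the origin and these two vectors. We do the same at $r$. The vertex $x$ remains extreme in some direction.

To append a stage to a needle that is already drawn, choose the opening so small that, after a rotation of the needle, its tip is extreme in the directions $v-c$, $a-c$, and $x-c$. Then substitute the needle for $c$.\qed
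\end{proof}

We now consider an arbitrary Gabriel drawing of a graph containing a needle. Removing $s$ and the leaves from a stage gives a fan of acute triangles around $a$. In this fan, replacing the first two edges of a path from $a$ with a single edge decreases the energy. Hence:
\begin{equation}\label{eq:fan}
\text{a path from $a$ to $y\in\{c,v,r,x\}$ that avoids $s$ has energy at least $|ay|^2$.}
\end{equation}

\begin{lemma}\label{le:quad}
If a stage has $\tau<\pi/2$, then $\angle axs\ge\pi/2$ and
$\sin\alpha'\le|as|/|ca|\le\tan\alpha\,\tan\sigma\,\tan\tau$.
Moreover, the faces $cax$ and $raxs$ cover an angle of at least $\pi-\alpha'$ at $x$.
\end{lemma}
\begin{proof}
By (G4) and~\eqref{eq:fan}, one of $|ar|^2+|rs|^2$ and $|ax|^2+|xs|^2$ is at most $|as|^2$. The first is not, as $\tau<\pi/2$. So $\angle axs\ge\pi/2$, and $|ca|\sin\alpha'\le|ax|\le|as|$. By (G3), we have $|as|\le|ar|\tan\tau$, $|ar|\le|av|\tan\sigma$, $|av|\le|ca|\tan\alpha$, and $\angle cxa>\pi/2-\alpha'$.\qed
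\end{proof}

\begin{lemma}\label{le:square}
If the opening $\omega$ of a stage is below a suitable constant, then any two edges from its output to vertices outside the stage form an angle $O(\omega^2)$.
\end{lemma}
\begin{proof}
We analyze the angles at $v$, at $r$, and at $x$, in this order. If $\ell$ is a leaf adjacent to $w$, then (G4) gives $|\ell y|^2\ge|\ell w|^2+\En(w,y)$ for all $y\neq\ell$. In particular, two leaves at the same vertex form an angle of at least $\pi/2$.

\smallskip\noindent\emph{The angles at $v$.}
By (G3), the edges of the stage at $c$ have length at least $|cv|\cos\omega$. So $\En(v,c)\ge|cv|^2\cos^2\omega$ and, by Lemma~\ref{le:angle}, each leaf of $v$ forms an angle of at least $\pi/2-\omega$ with $vc$. Similarly, $|vc|\ge|va|\ge|vr|\cos\sigma$, which implies
\begin{equation}\label{eq:vr}
\En(v,r)\ge|vr|^2\cos^2\sigma.
\end{equation}
Since $(\sin\sigma)/\sqrt2\le\sin(\sigma/\sqrt2)$, each leaf of $v$ forms an angle of at least $\pi/2-\sigma/\sqrt2$ with $vr$. Also, $\angle cva>\pi/2-\omega$. Adding the five corners at $v$ gives
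\[(\pi/2-\omega)+\sigma+(\pi/2-\sigma/\sqrt2)+\pi/2+(\pi/2-\omega)\le2\pi.\]
Hence $\sigma\le7\omega$.

\smallskip\noindent\emph{The angles at $r$.}
By~\eqref{eq:vr} and Lemma~\ref{le:angle}, each leaf of $r$ forms an angle of at least $\pi/2-\sigma$ with $rv$. By the same lemma with $\eta=0$ and $\zeta=1$, it forms an angle of at least $\pi/4$ with $rs$. Also, $\angle vra>\pi/2-\sigma$. Adding the five corners at $r$ gives $\tau\le\pi/4+2\sigma\le\pi/3$. By Lemma~\ref{le:quad} and its proof, $\alpha'$, $|as|/|ca|$, and $|ar|/|ca|$ are all $O(\omega^2)$, and $|sx|\le|as|$.

\smallskip\noindent\emph{The angles at $x$.}
A path from $s$ to $x$ other than the edge $sx$ starts with $sr$ and visits $a$ or $c$. If it visits $a$, then by~\eqref{eq:fan} its energy is at least $|sr|^2+|ra|^2>|as|^2$. If it visits $c$, then it contains an edge longer than $|as|$. Thus $\En(s,x)=|sx|^2$.

A path from $c$ to $x$ other than the edge $cx$ either reaches $a$ without visiting $s$, or is $(c,v,r,s,x)$. In the first case, its energy is at least $|ca|^2$. In the second case, it is at least $|cv|^2+|vr|^2\ge|ca|^2-|ar|^2$, because $cva$ and $var$ are acute. Since $|ca|\ge|cx|\cos\alpha'$, we get $\En(c,x)\ge(1-O(\omega^4))|cx|^2$.

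Let $Z$ be the set of neighbors of $x$ outside the stage, and let $z_0\in Z$ be closest to $x$. As $x$ separates $Z$ from the stage, (G4) gives $|uz|^2\ge\En(u,x)+|xz_0|^2$ for $u\in\{c,s\}$ and $z\in Z$. By Lemma~\ref{le:quad}, the set $Z$ lies in a sector between $xc$ and $xs$ of angle at most $\pi+\alpha'$. We conclude by Lemma~\ref{le:pin} with $\theta=O(\omega^2)$.\qed
\end{proof}

To start the squaring, we need one stage with a small opening. We find it by a pigeonhole argument.

\begin{lemma}\label{le:needle}
There is a constant $k_0$ with the following property. In a needle with $k_0+k$ stages, the opening of the last stage is at most $2^{-2^k}$. The same bound holds for the angle between any two edges from the tip to vertices outside the needle.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:square}, there are constants $C\ge1$ and $0<\omega_0\le1/(2C)$ such that, after a stage of opening $\omega\le\omega_0$, the next opening (or the angle at the tip) is at most $C\omega^2$. Starting from such a stage, the quantity $C\omega$ is at most $2^{-2^i}$ after $i$ further stages. It therefore suffices to find an opening of at most $\omega_0$ among the first $k_0=4L+1$ stages, for a large constant $L$.

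By Euler's formula, a needle with $K$ stages has $4K+1$ faces when it is considered alone. Of these, $4K$ are its triangles and quadrilaterals. The tip has a single corner in the remaining face. Hence the boundary walk of that face, from the tip back to the tip, is part of the boundary of one face $F$ of the whole drawing.

Call one of the first $4L$ stages \emph{good} if $F$ has no acute corner at its vertices $v$, $r$, $x$. By Lemma~\ref{le:face}, at most three of these stages are not good, so some $L$ consecutive stages are good.

In a good stage, $F$ has three corners at $v$, so $\angle cva+\sigma\le\pi/2$ and $\sigma<\alpha$. The three corners at $r$ give $\tau<\sigma$ in the same way. By Lemma~\ref{le:quad}, we have $\sin\alpha'\le\tan^3\alpha$. Further, $F$ has two corners at $x$, so the next opening is at most $2\pi-\pi-(\pi-\alpha')=\alpha'$.

Number the consecutive good stages $1,\dots,L$. We have $\alpha_j+\alpha'_j\le\alpha'_{j-1}$ for $j\ge2$, and thus $\alpha_2+\dots+\alpha_L\le\alpha'_1<\pi/2$. So $\alpha_j\le\pi/(2L-2)$ for some $j$. The following stage has opening at most $\alpha'_j=O(L^{-3})$, which is below $\omega_0$ when $L$ is large.\qed
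\end{proof}

\paragraph{Proof of Theorem~\ref{th:area}.}
A needle with $k_0+k$ stages has $n=9(k_0+k)+1$ vertices and maximum degree $6$. The drawing of Lemma~\ref{le:needle-exists} can be perturbed to rational coordinates and then scaled to integer ones. By Lemma~\ref{le:needle}, in every Gabriel drawing the acute triangle $cva$ of the last stage has an angle of at most $2^{-2^k}$ at $c$. Its height over $va$ is therefore $\Omega(2^{2^k})\,|va|$, and both bounds follow.\qed

\section{\ER-Completeness}\label{sec:hard}

We now prove our main result.

\begin{theorem}\label{th:main}
\textsc{Gabriel Drawability} is \ER-complete. Moreover, it is \ER-hard to distinguish the graphs that have a strict Gabriel drawing from those that have no Gabriel drawing.
\end{theorem}

A strict drawing can be perturbed to avoid collinear triples, cocircular quadruples, and right angles. So the hardness holds also when general position is required. Membership in \ER{} is immediate, since the definition is a Boolean combination of polynomially many inequalities $f(u,w,v)>0$.

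We reduce from \textsc{Range-ETR-Inv}. An instance $\Phi$ has $n$ variables ranging over $[1/2,2]$ and constraints of the forms $\xi+\eta=\zeta$ and $\xi\eta=1$. It also specifies, for each variable, a subinterval of $[1/2,2]$ of length at most $\delta$, with the promise that all solutions lie in these intervals. Deciding whether $\Phi$ has a solution is \ER-hard even for $\delta=O(n^{-c})$, where $c>0$ is any constant~\cite{ams} (see also~\cite{cover}). We assume that no constraint is repeated and that $n$ exceeds a suitable constant.

\subsection{The auxiliary system of equations}

Drawings can be scaled, so we first make the problem homogeneous. A \emph{basic system} has linearly ordered variables and equations of three kinds:
\[x=y\quad\text{(\emph{copy})},\qquad z=x+y\quad\text{(\emph{sum})},\qquad z^2=x(x+y)\quad\text{(\emph{mean})}.\]
The variables in each equation are distinct, and $z$ comes after $x$ and $y$.

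\begin{lemma}\label{le:system}
From $\Phi$ we can compute, in polynomial time, a basic system $\Psi$ with $m=O(n^3)$ variables and $O(m)$ equations, and a rational vector $\hh^*\in[1,300]^m$, such that:
\begin{enumerate}[(a)]
\item If $\Phi$ has a solution, then $\Psi$ has a solution $\hh\in[1,300]^m$ with $\|\hh-\hh^*\|_\infty=O(\sqrt\delta)$.
\item Otherwise, every nonnegative vector whose entries sum to $1$ violates some equation of $\Psi$ by at least $2^{-2^{O(m)}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Introduce a variable $e$, two variables $a_\xi,b_\xi$ for each variable $\xi$ of $\Phi$, and a variable $s_{\xi\eta}$ for each constraint $\xi\eta=1$. For each of these variables $w\ne e$, add a variable $w'$ and the equation $w^2=e(e+w')$. Then add the linear equations
\begin{align*}
&a'_\xi+b'_\xi+22e=10a_\xi+4b_\xi&&\text{for each variable }\xi,\\
&a_\xi+a_\eta=a_\zeta&&\text{for each constraint }\xi+\eta=\zeta,\\
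&s_{\xi\eta}=a_\xi+a_\eta,\quad s'_{\xi\eta}=a'_\xi+a'_\eta+33e&&\text{for each constraint }\xi\eta=1.
\end{align*}
Break the linear equations into sums and copies, using variables for the partial sums. Finally, give each sum and each mean three fresh variables $x,y,z$, in this order, tied to the original ones by copies. This defines $\Psi$.

For $e=1$, we have $w'=w^2-1$. The first displayed line then says $(a_\xi-5)^2+(b_\xi-2)^2=9$, which forces $a_\xi\in[2,8]$. The last line says $a_\xi a_\eta=16$. So the values $\xi=a_\xi/4$ solve $\Phi$.

Conversely, a solution of $\Phi$ gives a solution of $\Psi$ with $e=1$, $a_\xi=4\xi$, and $b_\xi=2+\sqrt{9-(a_\xi-5)^2}$. The remaining variables are explicit polynomials in these, and all values lie in $[1,300]$. We obtain $\hh^*$ by evaluating the same expressions at a rational point of the promised intervals, approximating the square roots. This proves~(a).

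In a nonnegative solution with $e=0$, all $a_\xi,b_\xi,s_{\xi\eta}$ vanish, and then the linear equations force all other variables to vanish. Write the equations as $g_i=0$, and suppose that $\Phi$ has no solution. Then $\sum_ig_i^2+(1-\sum_jh_j)^2$ is positive on the simplex $\{\hh\ge0:\sum_jh_j\le1\}$. Jeronimo and Perrucci~\cite[Theorem~1]{jp} proved that an integer polynomial of degree $d$, with coefficients of bitsize at most $b$, that is positive on this simplex is at least $2^{-(b+1)d^{m+1}}d^{-(m+1)d^{m+1}}$ on it. Here $d=4$ and $b=O(\log m)$, which proves~(b).\qed
\end{proof}

\subsection{Overview of the reduction}

We represent $\Psi$ by a set of segments, called the \emph{plan}, whose crossings are all perpendicular when the equations hold. We sample the plan by a point set whose Gabriel graph $G_0$ can be computed from $\hh^*$, without knowing a solution. The output graph $G$ is obtained from $G_0$ by replacing each point in the interior of a segment with a \emph{joint gadget}.

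A joint keeps the segments through it straight and perpendicular, up to an error $O(\eps)$, regardless of the lengths of the adjacent edges. Here
\[\eps=2^{-2^k},\qquad k=C_0m,\]
where $C_0$ is a sufficiently large constant. A drawing of $G$ then yields an approximate solution of $\Psi$ that is too accurate to exist when $\Phi$ has no solution.

\subsection{Description of the gadgets}

\paragraph{The wheel gadget.}
A \emph{wheel} consists of a cycle $(p,u_1,t,u_2,p',u_3,t',u_4)$ and a \emph{center} $o$ adjacent to all its vertices. The vertices $p,p'$ are the \emph{poles} and $t,t'$ are the \emph{ports}. Only poles and ports may have further neighbors.

\begin{lemma}\label{le:wheel}
Suppose that, in a Gabriel drawing, the four triangles of a wheel that contain a pole have an angle of at most $\theta$ at that pole, where $\theta$ is below a suitable constant. Then, up to angular errors $O(\theta)$, the paths $(p,o,p')$ and $(t,o,t')$ are straight and perpendicular, and every edge leaving the wheel from a port continues the edge from $o$ to that port in a straight line.
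\end{lemma}
\begin{proof}
By (G2), the eight triangles are faces, so their angles at $o$ sum to $2\pi$. Each triangle containing a pole has an angle in $(\pi/2-\theta,\pi/2)$ at $o$. Hence the other four angles at $o$ sum to at most $4\theta$. This proves the claim on the two paths.

Consider the port $t$. By (G3), the angles $\angle otu_1$ and $\angle otu_2$ are $\pi/2-O(\theta)$, and $|tu_1|,|tu_2|=O(\theta)|ot|$. Also, the edges $ou_1$, $ou_2$, $pu_1$, $p'u_2$ are longer than $|ot|/2$. Let $Z$ be the set of neighbors of $t$ other than $u_1,o,u_2$, and let $z_0\in Z$ be closest to $t$. The set $Z$ lies in a sector between $tu_1$ and $tu_2$ of angle $\pi+O(\theta)$.

Let $z\in Z$ and $u\in\{u_1,u_2\}$. If $|tz|\ge|ot|/4$, then (G3) gives $\cos\angle utz\le|tu|/|tz|=O(\theta)$. Otherwise $|uz|<|ot|/2$, and the path from $u$ to $z$ given by (G4) only has edges shorter than $|ot|/2$. It must start with $ut$ and continue with an edge from $t$ to $Z$. Hence $|uz|^2\ge|tu|^2+|tz_0|^2$. Lemma~\ref{le:pin} now proves the claim for $t$, and $t'$ is symmetric.\qed
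\end{proof}

\paragraph{The cross gadget.}
A \emph{cross} consists of three wheels $W_-,W_0,W_+$ and four needles with $k_0+k$ stages each. The two poles of $W_0$ are identified with a port of $W_-$ and a port of $W_+$, respectively. The four poles of $W_-$ and $W_+$ are identified with the four tips.

The cross has four \emph{terminals}. The \emph{west} and \emph{east} terminals are the unused ports of $W_-$ and $W_+$, and the \emph{south} and \emph{north} terminals are the ports of $W_0$. Only terminals may have neighbors outside the cross. The \emph{horizontal path} goes from west to east through the three centers and the poles of $W_0$. The \emph{vertical path} goes from south to north through the center of $W_0$.

\begin{lemma}\label{le:cross}
\begin{enumerate}[(a)]
\item In every Gabriel drawing of a graph containing a cross, its two paths are straight and perpendicular, up to angular errors $O(\eps)$. This remains true if they are extended at their ends by edges leaving the cross.
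\item The cross has a strict drawing with the center of $W_0$ at the origin, in which each terminal is extreme in the direction after which it is named.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{le:needle}, we can apply Lemma~\ref{le:wheel} to $W_-$ and $W_+$ with $\theta=\eps$. Hence, at each pole of $W_0$, all three edges of $W_0$ continue the port-to-port path of the adjacent wheel, up to $O(\eps)$. So Lemma~\ref{le:wheel} applies to $W_0$ with $\theta=O(\eps)$, and (a) follows.

For (b), draw a wheel with its center at the origin, its poles at $(0,\pm R)$, and its ports at $(\pm1,0)$. Place $u_1,\dots,u_4$ on the unit circle, at heights $\pm1/(2R)$. For large $R$, all eight triangles are acute and their union is convex, so the drawing is strict by Observation~\ref{ob:tri}. Poles and ports are extreme in the four axis directions, and the edges at the poles tend to be vertical as $R$ grows.

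Fix a drawing of the needle as in Lemma~\ref{le:needle-exists}. For large $R$, we can substitute rotated copies of it for both poles. This draws $W_-$ and $W_+$ with their needles, and with their ports extreme in the horizontal directions. Now draw $W_0$ with its poles on the horizontal axis, so far from the origin that these two drawings can be substituted for them.\qed
\end{proof}

\paragraph{The joint gadget.}
The graph $G_0$ will have edges that do not follow the plan. The joint provides vertices to which they can be attached harmlessly. It consists of three crosses $J_-,J_0,J_+$ and four \emph{anchors}. One edge joins the east terminal of $J_-$ to the west terminal of $J_0$, and another joins the east terminal of $J_0$ to the west terminal of $J_+$. The \emph{north-west} and \emph{south-west} anchors are adjacent to the north and south terminals of $J_-$, respectively. The \emph{north-east} and \emph{south-east} anchors are attached to $J_+$ in the same way.

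The \emph{terminals} of the joint are the west terminal of $J_-$, the east terminal of $J_+$, and the south and north terminals of $J_0$. Only terminals and anchors may have neighbors outside the joint. Its \emph{horizontal path} runs along the horizontal paths of the three crosses, and its \emph{vertical path} is that of $J_0$.

\begin{lemma}\label{le:joint}
\begin{enumerate}[(a)]
\item The statement of Lemma~\ref{le:cross}(a) holds for the joint.
\item Let $\mathcal D$ be a finite set of directions, none parallel to an axis. The joint has a strict drawing in which each terminal is extreme in its own direction and, in each direction of $\mathcal D$, the anchor of the corresponding quadrant is extreme.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by applying Lemma~\ref{le:cross}(a) to each cross.

For (b), substitute a small cross for the middle point of $\{(0,-1),(0,0),(0,1)\}$. In the resulting set $H$, the west and east terminals are extreme in the horizontal directions, and one of $(0,\pm1)$ is extreme in each direction of $\mathcal D$. Next, substitute a small cross for the middle point of $\{(-1,0),(0,0),(1,0)\}$. Here the south and north terminals are extreme in the vertical directions, and one of $(\pm1,0)$ is extreme in each horizontal direction and in each direction of $\mathcal D$. If this second cross is small enough, then the edges at $(\pm1,0)$ are so close to horizontal that we can substitute $H$ for both points. This gives the required drawing.\qed
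\end{proof}

\subsection{The plan and its sample}

We define a set of segments $\mathcal A(\hh)$ for every assignment $\hh\in[1,300]^m$ to the variables of $\Psi$. Its combinatorial structure does not depend on $\hh$.

\paragraph{Rows, columns, and boxes.}
Take five copies of $\Psi$, numbered $0,\dots,4$, all with the assignment $\hh$. The copies only serve to keep the parts of the construction apart.

Each variable of each copy has a \emph{row}, whose height is its value. The rows are stacked from bottom to top: for $0\le b\le4$, row $5i+b$ belongs to variable $i$ of copy $b$. Each equation of each copy has a \emph{block} of one or two \emph{columns}. The blocks are arranged from left to right: block $5j+b$ belongs to equation $j$ of copy $2b\bmod5$. A \emph{cell} is the intersection of a row and a column. We mark some rectangles as \emph{boxes}, always using the rows of the copy to which the block belongs.
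\begin{itemize}
\item The block of $x=y$ has one column, of width $x$. Its cells in the rows of $x$ and $y$ are \emph{square boxes}.
\item The block of a sum or a mean has a left column of width $x$ and a right column of width $y$. The left cell in the row of $x$ and the right cell in the row of $y$ are square boxes. The two cells in the row of $z$ together form a \emph{sum box} or a \emph{mean box}, respectively.
\end{itemize}
Finally, add a \emph{margin} row or column of size $1$ on each of the four sides. A cell that is not in a box is \emph{free}.

The copy numbers of consecutive rows differ by $\pm1$ modulo $5$, and those of consecutive blocks differ by $\pm2$. Hence no two boxes touch, even at a vertex. Consequently, the free cells are connected through shared sides.

\paragraph{The segments.}
The plan has three kinds of segments.
\begin{itemize}
\item Draw the \emph{grid lines} bounding the rows and columns, except that the line separating the two columns of a block only runs from the bottom of the grid up to the bottom side of the sum or mean box. Cut the grid lines wherever they meet. The resulting segments are the \emph{grid edges}.
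\item In each box, let $A$, $C$, $D$ be the bottom-left, top-right, and top-left vertices. In a square or sum box, let $B$ be the bottom-right vertex. In a mean box, let $B$ be the top end of the separating line. Draw the two \emph{slanted segments} $AC$ and $BD$.
\item On the midline of each row and each column, take the maximal segments contained in the union of the free cells, and prolong them by $1/2000$ at both ends. These are the \emph{auxiliary segments}.
\end{itemize}
Along a midline, the slanted segments are at distance at least $1/1200$ from the boundary of their box. So they only cross each other. Any two segments that meet either share an endpoint or cross, and each crossing involves exactly two segments.

\begin{observation}\label{ob:plan}
\begin{enumerate}[(a)]
\item The grid edges and the auxiliary segments are connected under the crossing relation.
\item If $\hh$ solves $\Psi$, then all crossings of $\mathcal A(\hh)$ are perpendicular.
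\end{enumerate}
\end{observation}

For (a), two auxiliary segments cross in every free cell, free cells that share a side also share an auxiliary segment, and every grid edge contains a side of a free cell. For (b), the slanted segments of a box are perpendicular exactly when $|AD|^2=|AB|\cdot|DC|$.

\paragraph{The sample.}
The \emph{nodes} of the plan are the endpoints and the crossings of its segments. They cut the segments into \emph{pieces}. We add points in the interior of the pieces, called \emph{beads}, and points off the plan, called \emph{fillers}.

\begin{lemma}\label{le:sample}
We can define a set $P(\hh)$ of $N=O(m^2)$ points, consisting of the nodes of $\mathcal A(\hh)$, beads, and fillers, and compute in polynomial time $P(\hh^*)$ and a graph $G_0$, such that the following hold for all $\hh\in[1,300]^m$ with $\|\hh-\hh^*\|_\infty\le N^{-21}$:
\begin{enumerate}[(a)]
\item $P(\hh)$ is strict, depends continuously on $\hh$, and has Gabriel graph $G_0$;
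\item points that are consecutive along a segment are adjacent in $G_0$; and
\item no three points of $P(\hh)$ form a right angle at a bead.
\end{enumerate}
\end{lemma}
\begin{proof}
In each cell or box, the plan follows one of finitely many patterns, with dimensions in a compact range. Hence there is a constant $0<\gamma<1/10$ with three properties. Every piece has length in $[\gamma,1/\gamma]$. Pieces sharing a node form an angle of at least $\gamma$. Every node is at distance at least $\gamma$ from the pieces not containing it. Let $\rho=\gamma/10$.

\smallskip\noindent\emph{Placing the points.}
We work in $\mathcal A(\hh^*)$, with rational coordinates. Around each node, place a \emph{ring} of points at distance $\rho$, up to a relative error less than $\gamma^2/100$. The ring has one bead on each incident piece, and enough fillers for consecutive points to subtend an angle in $(\gamma/2,\pi/6)$ at the node. Between the two ring beads of each piece, place a large constant number of equally spaced beads, so that their spacing is much smaller than $\gamma\rho$. We leave a constant slack in all these conditions.

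These conditions imply (b). Indeed, the disk on a node and a bead of its ring contains no other point, by the bounds on the radii and the angles. The disk on two consecutive beads is empty too, because all points off their piece are at distance $\Omega(\gamma\rho)$ from it.

\smallskip\noindent\emph{Removing right angles.}
Move each bead or filler $q$ to $q+t_qd_q$. Here $d_q$ is the vector of its piece if $q$ is a bead, and its offset from its node if $q$ is a filler. We choose $t_q$ among the values $j\kappa/N^3$ with $0\le j\le2N^3$, where the constant $\kappa>0$ is small enough to preserve the conditions above. We claim that we can ensure
\begin{equation}\label{eq:margin}
|f(u,w,v)|\ge\mu\qquad\text{whenever $w$ is not a node,}
\end{equation}
for some $\mu=\Theta(N^{-18})$.

For each such triple, $f(u,w,v)$ is a quadratic polynomial in at most three parameters, and the coefficient of $t_w^2$ is $|d_w|^2=\Omega(1)$. Fix the parameters one at a time. By Lagrange interpolation, a univariate polynomial of degree at most two with a coefficient of absolute value $\nu$ has absolute value $\Omega(\nu N^{-6})$ at all but at most two of our values. So each triple excludes at most two values, if we require that the largest absolute value of its coefficients shrink by a factor of at most $O(N^6)$. There are fewer than $N^3$ triples, hence some value is not excluded. Each triple is affected at most three times, which proves~\eqref{eq:margin}.

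Now suppose that $w$ is a node with $|f(u,w,v)|<\mu$, and put the origin at $w$. Since $|u|,|v|\ge0.99\rho$, the midpoint $g$ of $uv$ satisfies $|g|\ge0.69\rho$. Some point $q$ of the ring of $w$ forms an angle of at most $\pi/12$ with $g$. Therefore
\[f(u,q,v)=f(u,w,v)+|q|^2-2\,q\cdot g\le\mu-\rho^2/4\le-\mu.\]
In conclusion, for every pair $uv$, either $f(u,w,v)\ge\mu$ for all other points $w$, or $f(u,w,v)\le-\mu$ for some $w$. Let $P(\hh^*)$ be the resulting set, and let $G_0=\GG(P(\hh^*))$.

\smallskip\noindent\emph{Varying $\hh$.}
Define $P(\hh)$ by keeping each bead at the same fraction of its piece, and each filler at the same offset from its node. Distances are $O(N)$, and each point moves by $O(N)\,\|\hh-\hh^*\|_\infty$. So each value of $f$ changes by $O(N^{-19})$, which is less than $\mu$. This proves (a) and (c).\qed
\end{proof}

\subsection{Proof of the reduction}

\paragraph{Proof of Theorem~\ref{th:main}.}
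Since $N=O(n^6)$, we can choose the constant $c$ in $\delta=O(n^{-c})$ so that the solution in Lemma~\ref{le:system}(a) satisfies $\|\hh-\hh^*\|_\infty\le N^{-21}$.

\smallskip\noindent\emph{The graph $G$.}
Each bead and each crossing $p$ has two \emph{axes}. For a bead, they are the line of its segment and the perpendicular through $p$. For a crossing, they are the lines of its two segments. Name the four rays east, north, west, and south in counter-clockwise order, starting with a ray along a segment.

By Lemma~\ref{le:sample}(b) and (c), a neighbor of $p$ in $G_0$ that is not next to $p$ along a segment lies on neither axis. It therefore lies in one of the four open quadrants. By continuity, this quadrant is the same for all vectors $\hh$ covered by that lemma, so we can compute it from $\hh^*$.

We obtain $G$ from $G_0$ by replacing each bead and each crossing with a joint. An edge along a segment is attached to the terminal of its ray. Every other edge is attached to the anchor of its quadrant. The graph $G$ has $O(Nk)$ vertices and is constructed in polynomial time.

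\smallskip\noindent\emph{If $\Phi$ has a solution, then $G$ has a strict drawing.}
Let $\hh$ be given by Lemma~\ref{le:system}(a). Then $P(\hh)$ is a strict drawing of $G_0$. By Observation~\ref{ob:plan}(b), the two axes at every crossing are perpendicular, as are those at every bead. For each such point $p$, take the drawing of Lemma~\ref{le:joint}(b), rotated to match the axes of $p$, where $\mathcal D$ consists of the directions of the edges at $p$ that are off the axes. Substituting these drawings yields a strict drawing of $G$, by Lemma~\ref{le:sub}.

\smallskip\noindent\emph{If $G$ has a Gabriel drawing, then $\Phi$ has a solution.}
Each segment of the plan corresponds to a path of $G$, which traverses each of its joints along the horizontal or the vertical path. By Lemma~\ref{le:joint}(a), the edges of this path, oriented along it, have the same direction up to $O(N\eps)$. The paths of two crossing segments share a vertex and are perpendicular up to $O(N\eps)$.

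By Observation~\ref{ob:plan}(a), we can rotate the drawing so that the path of every grid edge and auxiliary segment is horizontal or vertical, as in the plan, up to an angle $O(N^2\eps)$. We make no assumption on which way along that line each path runs.

Call a grid edge \emph{inner} if it lies in the closed rectangle formed by the non-margin rows and columns. Scale the drawing so that the largest distance between the endpoints of an inner grid edge is $1$, and let $\Delta=N^3\eps$. On the paths of the inner edges of one vertical grid line, all vertices have the same abscissa up to $O(\Delta)$. Choose one of these values as the \emph{coordinate} of the line. Do the same for the horizontal lines, using ordinates. Define the \emph{height} of a non-margin row, and the \emph{width} of a non-margin column, as the absolute difference between the coordinates of its two lines. These numbers are at most $2$.

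Consider a box in a row of height $h$. Let $X_A,X_B,X_C$ be the coordinates of the vertical lines through $A,B,C$. The vectors $C-A$ and $B-D$ have length $O(1)$ and are perpendicular up to $O(N\eps)$. Hence
\begin{equation}\label{eq:box}
h^2=(X_B-X_A)(X_C-X_A)+O(\Delta).
\end{equation}
For a square box, this says that the width of its column is $h\pm O(\sqrt\Delta)$.

Next consider a block with two columns, of widths $w_1$ and $w_2$. In the row just below its sum or mean box, both cells are free. An auxiliary segment crosses their three vertical sides in order, and its path is monotone in the horizontal direction. So the coordinate of the separating line lies between those of the other two lines, up to $O(\Delta)$. Thus~\eqref{eq:box} becomes
\[h^2=(w_1+w_2)^2+O(\Delta)\ \text{ for a sum box},\qquad h^2=w_1(w_1+w_2)+O(\Delta)\ \text{ for a mean box}.\]
It follows that, in each of the five copies, the heights of the rows satisfy all equations of $\Psi$ up to $O(\sqrt\Delta)$.

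An inner grid edge of length $1$ spans one row or at most two columns, and the width of each column equals the height of some row up to $O(\sqrt\Delta)$. So some row has height at least $1/3$. Divide the heights in the copy containing that row by their sum. We obtain a nonnegative vector whose entries sum to $1$ and which satisfies $\Psi$ up to
\[O(\sqrt\Delta)=O\bigl(m^3\,2^{-2^{k-1}}\bigr).\]
For $k=C_0m$ with $C_0$ large, this is below the bound of Lemma~\ref{le:system}(b). Therefore $\Phi$ has a solution.\qed

\section{Conclusions and Open Problems}\label{sec:concl}

We proved that recognizing Gabriel graphs is \ER-complete, also for point sets in general position, and that Gabriel drawings may require doubly-exponential area. Both results come from a constant-size graph that squares a small angle.

We used the usual definition, with closed disks. The variant with open disks agrees with it in general position, so our theorems apply to that case. For degenerate point sets, however, the open variant allows crossing edges, and our analysis does not cover it.

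It is natural to ask whether similar gadgets exist for relative neighborhood graphs and for the other $\beta$-skeletons. Finally, our reduction contains a large grid, whereas trees can be tested in linear time~\cite{bll}. What is the complexity of \textsc{Gabriel Drawability} for graphs of bounded treewidth? Needles have bounded treewidth, so an efficient algorithm for this case could not output integer coordinates in binary.

\end{document}
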